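\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\field}{{\mathbb K}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\qbin}[3]{\begin{bmatrix}#1\\ #2\end{bmatrix}_{#3}}

\begin{document}

\title[A three-term recursion and deformed Serre relations]
{A three-term recursion \\ and deformed quantum Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casper, Kolb and Yakimov expressed the deformed quantum Serre relations of quasi-split quantum symmetric pairs through bivariate continuous $q$-Hermite polynomials, and also through univariate ones. We give a short, self-contained proof of both formulas, roots of unity included. The two Hermite expressions and the iterated $q$-commutators of two Chevalley generators all obey the recursion of the Al-Salam--Chihara polynomials, and the result follows on comparing initial terms. The argument needs only the defining relations of the quantum group and the $q$-binomial theorem.
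\end{abstract}

\maketitle

\section{Introduction}

A quantum symmetric pair consists of a quantized enveloping algebra and a coideal subalgebra $B_\bc$ which deforms the enveloping algebra of the fixed points of an involution. The theory is due to Letzter \cite{Let99} in finite type and to Kolb \cite{Kol14} in Kac--Moody type. The generators $B_i$, $i\in I$, of $B_\bc$ obey the quantum Serre relations up to terms of lower order, which depend on a diagram automorphism $\tau$. For $\tau(i)=i\neq j$ these terms quickly become complicated as the Cartan integer $a_{ij}$ decreases.

Letzter \cite{Let03} computed the lower order terms in finite type from the coproduct, and De Clercq \cite{DC21} carried this method through for all Cartan matrices. Chen, Lu and Wang \cite{CLW21a} found a closed formula in terms of $\imath$divided powers, which they proved by a long reduction to a $q$-binomial identity. The shortest proof of their formula that we know is Carlini's \cite{Car23}. It works over $\mathbb C(q)$ with the adjoint action, and takes as input the explicit expansions of $\imath$divided powers, their action on simple modules \cite{BeW18}, and their coproducts \cite{CW23}.

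Casper, Kolb and Yakimov \cite{CKY21} obtained two other closed formulas in the quasi-split case, involving orthogonal polynomials and valid also at roots of unity. The first is deduced from the theorem of \cite{KY20} that $B_\bc$ is isomorphic to a star product algebra. The second is derived from the first by a generating function, a resummation and a further induction. The star product method was extended to all generalized Satake diagrams in \cite{KY21} and developed further in \cite{KY26}. Our aim is to prove the two formulas of \cite{CKY21} directly.

The continuous $q$-Hermite polynomials \cite[\S 14.26]{KLS10} and their bivariate analogs \cite{CKY21} are determined by $H_0=1$, $H_{0,n}(x,y;q,r)=H_n(y;q)$ and
\begin{align*}
 2xH_m&=H_{m+1}+(1-q^m)H_{m-1},\\
 2xH_{m,n}&=H_{m+1,n}+(1-q^m)H_{m-1,n}+rq^m(1-q^n)H_{m,n-1}.
\end{align*}
Here and below, terms with a negative index are zero. Given $g=\sum g_{st}x^sy^t$ and elements $u,z$ of an algebra, we write $z\curvearrowright g(u,u)=\sum g_{st}u^szu^t$. The remaining notation is recalled in Section \ref{sec:qsp}.

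\medskip

\noindent{\bf Theorem.} (\cite{CKY21}; Corollary \ref{cor:main} below) {\em Suppose that $\tau(i)=i\neq j$. Put $N=1-a_{ij}$, $b_i=\frac12(q_i-q_i^{-1})(c_iq_i)^{-1/2}$ and
\begin{gather*}
 w_{m,n}(x,y)=\frac{H_{m,n}(b_ix,b_iy;q_i^2,q_i^{a_{ij}})}{(2b_i)^{m+n}},\\
 w_m(x)=\frac{H_m(b_ix;q_i^2)}{(2b_i)^m},\qquad
 v_m(x)=\frac{H_m(b_ix;q_i^{-2})}{(2b_i)^m}.
\end{gather*}
Then, whether or not $q$ is a root of unity, one has in $B_\bc$
\begin{align}
 \sum_{\ell=0}^{N}(-1)^\ell\qbin{N}{\ell}{q_i}B_j\curvearrowright w_{N-\ell,\ell}(B_i,B_i)&=0,\label{eq:main1}\\
 \sum_{\ell=0}^{N}(-1)^\ell\qbin{N}{\ell}{q_i}w_{N-\ell}(B_i)\,B_j\,v_\ell(B_i)&=0.\label{eq:main2}
\end{align}
The left hand sides of \eqref{eq:main1} and \eqref{eq:main2} agree as noncommutative polynomials in $B_i$ and $B_j$.}

\medskip

The idea is to work with a whole sequence $P_0,P_1,\dots$ of polynomials in $x$ and $y$, given by a three-term recursion. The recursion shows that both left hand sides equal $B_j\curvearrowright P_N(B_i,B_i)$. It also shows that $F_j\curvearrowright P_n(B_i,B_i)$ is the $n$-fold $q$-commutator of $F_i$ with $F_j$, which vanishes for $n=N$ by the ordinary quantum Serre relation. The other summand of $B_j$ is handled by the same statement in the opposite algebra. No star product, coproduct, $\imath$divided power, basis theorem or representation theory of quantum groups is required. We never divide by a $q$-integer, so roots of unity need no separate treatment.

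Several ingredients have precedents. The iterated commutators are Lusztig's \cite[\S 7.1]{Lus94}. A three-term recursion of the present shape occurs in the work of Chen, Lu and Wang on Serre--Lusztig relations \cite{CLW21b}. Closest to our Lemma \ref{lem:key} is the work of Zhang \cite{Zha22}, who defines root vectors by such a recursion, splits them according to the two summands of $B_j$, and compares the halves with Lusztig's elements through intertwining relations. The splitting of $B_j$ is also used in \cite{CLW21a,Car23}. What we add is the observation that this one recursion also produces both Hermite expressions, and the resulting elementary proof of the Theorem.

Section \ref{sec:poly} introduces the polynomials $P_n$ and states their two Hermite expansions, which are proved in Section \ref{sec:op}. Section \ref{sec:rel} contains the commutator calculation and the proof of the Theorem.

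\section{Orthogonal polynomials}\label{sec:poly}

Fix a field $\field$ and scalars $p,r,\kappa\in\field$ with $p\neq0$.

\subsection{Rescaled continuous $q$-Hermite polynomials}
Define polynomials $w_m(x)$, $v_n(y)$ and $w_{m,n}(x,y)$ by $w_0=v_0=1$, $w_{0,n}(x,y)=w_n(y)$ and
\begin{align}
 xw_m&=w_{m+1}+\kappa(1-p^m)w_{m-1},\label{eq:w}\\
 yv_n&=v_{n+1}+\kappa(1-p^{-n})v_{n-1},\label{eq:v}\\
 xw_{m,n}&=w_{m+1,n}+\kappa(1-p^m)w_{m-1,n}+\kappa rp^m(1-p^n)w_{m,n-1}.\label{eq:wmn}
\end{align}
Rescaling the recursions for $H_m$ and $H_{m,n}$ shows that these are the polynomials of the Theorem when
\begin{equation}\label{eq:param}
 p=q_i^2,\qquad r=q_i^{a_{ij}},\qquad \kappa=\frac1{(2b_i)^2}=\frac{c_iq_i}{(q_i-q_i^{-1})^2}.
\end{equation}
Both $w_{m,n}$ and $w_m(x)v_n(y)$ equal $x^my^n$ plus terms of lower total degree. Hence each of the two families is a basis of $\field[x,y]$.

\subsection{Al-Salam--Chihara polynomials}
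Put $\gamma_n=\kappa(1-p^n)(1-r^2p^{n-1})$ and consider the recursion
\begin{equation}\label{eq:rec}
 (x-rp^ny)\,e_n=e_{n+1}+\gamma_ne_{n-1}\qquad(n\ge0)
\end{equation}
for elements $e_n$ of a $\field[x,y]$-module. Let $P_n\in\field[x,y]$ be its solution with $P_0=1$. By induction, every solution in every module is given by
\begin{equation}\label{eq:unique}
 e_n=P_n\cdot e_0.
\end{equation}
In a second pair of commuting variables $X,Y$ we define
\begin{equation}\label{eq:f}
 f_n=\prod_{k=0}^{n-1}(X-rp^kY)=\sum_{\ell=0}^nf_{n,\ell}X^{n-\ell}Y^\ell .
\end{equation}

\begin{thm}\label{thm:poly}
For all $m,n\ge0$ one has $w_{m,n}(x,y)=w_{n,m}(y,x)$ and
\[
 P_n(x,y)=\sum_{\ell=0}^nf_{n,\ell}\,w_{n-\ell,\ell}(x,y)=\sum_{\ell=0}^nf_{n,\ell}\,w_{n-\ell}(x)\,v_\ell(y).
\]
\end{thm}

\begin{rema}
For $\kappa=1$, the polynomial $P_n(2x,u+u^{-1})$ is the Al-Salam--Chihara polynomial $Q_n(x;ru,ru^{-1}|p)$ of \cite[\S 14.8]{KLS10}. In this language the second expansion is known, see \cite{BMS05}. The symmetry of $w_{m,n}$ is from \cite{CKY21}. We prove all three assertions from the recursions.
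\end{rema}

\section{Operator formulation and recursion relations}\label{sec:op}

\subsection{Two actions on $\field[X,Y]$}
Let $T_X$ and $T_Y$ be the substitutions $X\mapsto pX$ and $Y\mapsto pY$ on $\field[X,Y]$, and set
\[
 \delta_X=X^{-1}(1-T_X),\qquad \delta_Y=Y^{-1}(1-T_Y),\qquad \bar\delta_Y=Y^{-1}(1-T_Y^{-1}).
\]
Thus $\delta_XX^m=(1-p^m)X^{m-1}$ and $\bar\delta_YY^n=(1-p^{-n})Y^{n-1}$.

\begin{lem}\label{lem:op}
Each of the assignments
\begin{align}
 x&\mapsto X+\kappa\delta_X+\kappa rT_X\delta_Y, & y&\mapsto Y+\kappa\delta_Y+\kappa rT_Y\delta_X,\tag{a}\\
 x&\mapsto X+\kappa\delta_X, & y&\mapsto Y+\kappa\bar\delta_Y\tag{b}
\end{align}
makes $\field[X,Y]$ a $\field[x,y]$-module. One has $w_{m,n}\cdot1=X^mY^n$ for {\upshape(a)}, and $w_m(x)v_n(y)\cdot1=X^mY^n$ for {\upshape(b)}. In both cases the map $g\mapsto g\cdot1$ is bijective.
\end{lem}

\begin{proof}
Operators in different variables commute. This settles commutativity in (b), and reduces the commutator of the two operators in (a) to
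\[
 \kappa r\big([X,T_Y\delta_X]+[T_X\delta_Y,Y]\big)+\kappa^2r^2\,[T_X\delta_Y,T_Y\delta_X].
\]
Now $[\delta_X,X]=(1-p)T_X$ and $\delta_XT_X=pT_X\delta_X$, and likewise for $Y$. So the first two brackets are $\mp(1-p)T_XT_Y$ and cancel, and the last one vanishes.

In (a), the action of $y$ on $Y^n$ has the same coefficients as \eqref{eq:w}, so $w_{0,n}\cdot1=Y^n$. The action of $x$ on $X^mY^n$ has the same coefficients as \eqref{eq:wmn}, so $w_{m,n}\cdot1=X^mY^n$ by induction on $m$. For (b) use \eqref{eq:v} and \eqref{eq:w} in the same way. In both cases $g\mapsto g\cdot1$ takes a basis to a basis.
\end{proof}

\begin{rema}
The operator $X+\kappa\delta_X$ is the usual $q$-oscillator model for the continuous $q$-Hermite polynomials. The operators (a) are the left and right star multiplications of \cite[Section 4.3]{CKY21}, written in commuting variables.
\end{rema}

\subsection{Proof of Theorem \ref{thm:poly}}
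Exchanging $X$ and $Y$ exchanges the two operators in (a). Hence $w_{n,m}(y,x)\cdot1=X^mY^n=w_{m,n}(x,y)\cdot1$, and the symmetry follows from Lemma \ref{lem:op}.

By the same lemma, the two expansions say that $P_n\cdot1=f_n$ in the modules (a) and (b), respectively. In view of \eqref{eq:unique} it is enough to check that the $f_n$ satisfy \eqref{eq:rec} in both modules. This is clear for $n=0$. For $n\ge1$ the product \eqref{eq:f} gives
\begin{align*}
 f_n&=(X-rp^{n-1}Y)f_{n-1}, & T_Xf_n&=p^nT_Y^{-1}f_n=(p^nX-rp^{n-1}Y)f_{n-1},\\
 f_n&=(X-rY)T_Yf_{n-1}, & T_Yf_n&=(X-rp^nY)T_Yf_{n-1}.
\end{align*}
Subtracting, we get
\begin{gather*}
 \delta_Xf_n=(1-p^n)f_{n-1},\qquad \bar\delta_Yf_n=rp^{-1}(1-p^n)f_{n-1},\\
 \delta_Yf_n=-r(1-p^n)T_Yf_{n-1}.
\end{gather*}
Since $T_XT_Yf_{n-1}=p^{n-1}f_{n-1}$, it follows that
\begin{align*}
 &\text{in (a):} & x\cdot f_n&=Xf_n+\gamma_nf_{n-1}, & y\cdot f_n&=Yf_n,\\
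 &\text{in (b):} & x\cdot f_n&=Xf_n+\kappa(1-p^n)f_{n-1}, & y\cdot f_n&=Yf_n+\kappa rp^{-1}(1-p^n)f_{n-1}.
\end{align*}
In either case $(x-rp^ny)\cdot f_n=f_{n+1}+\gamma_nf_{n-1}$. \qed

\section{Relations for quantum symmetric pairs}\label{sec:rel}

\subsection{The quasi-split setting}\label{sec:qsp}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and let $d_i$ be positive integers for which $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric. Take $q\in\field^\times$ such that all $q_i=q^{d_i}$ satisfy $q_i^2\neq1$. The symmetric $q$-binomial coefficients are Laurent polynomials with integer coefficients, so they can be evaluated at any $q_i$. They satisfy the $q$-binomial theorem \cite[\S 1.3]{Lus94}
\begin{equation}\label{eq:gauss}
 \prod_{k=0}^{N-1}(X-q_i^{2k+1-N}Y)=\sum_{\ell=0}^N(-1)^\ell\qbin{N}{\ell}{q_i}X^{N-\ell}Y^\ell.
\end{equation}
The algebra $U=U_q(\gfrak')$ has generators $E_i$, $F_i$ and commuting invertible generators $K_i$, subject to
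\begin{gather*}
 K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\\
 E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\end{gather*}
and to the quantum Serre relations $S_{ij}(E_i,E_j)=S_{ij}(F_i,F_j)=0$ for $i\ne j$, where
\[
 S_{ij}(u,z)=\sum_{\ell=0}^{1-a_{ij}}(-1)^\ell\qbin{1-a_{ij}}{\ell}{q_i}u^{1-a_{ij}-\ell}zu^\ell.
\]
Let $\tau$ be a permutation of $I$ preserving the Cartan matrix, and let $\bc=(c_i)\in(\field^\times)^I$. The algebra $B_\bc\subset U$ is generated by the elements $K_iK_{\tau(i)}^{-1}$ and
\[
 B_i=F_i+G_i,\qquad\text{where}\quad G_i=-c_iE_{\tau(i)}K_i^{-1}.
\]
The usual restrictions on $\bc$ and on the characteristic of $\field$ will play no role.

\subsection{Iterated $q$-commutators}
In the next lemma $p,r,\kappa$ are still arbitrary. We write $[a,u]_\lambda=au-\lambda ua$.

\begin{lem}\label{lem:key}
Let $F,G,J,Z$ be elements of a $\field$-algebra $A$ such that
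\[
 GF-pFG=\kappa(1-p)(1-J),\quad JF=p^2FJ,\quad GZ=rZG,\quad JZ=r^2ZJ,
\]
and put $B=F+G$. Then $Z\curvearrowright P_n(B,B)=Z\curvearrowright f_n(F,F)$ for all $n\ge0$.
\end{lem}

\begin{proof}
Put $Z_n=Z\curvearrowright f_n(F,F)$, so that $Z_0=Z$ and $Z_{n+1}=[F,Z_n]_{rp^n}$. We claim that
\begin{equation}\label{eq:lower}
 [G,Z_n]_{rp^n}=\gamma_nZ_{n-1}.
\end{equation}
For $n=0$ this is a hypothesis. Assume it for $n$ and put $\lambda=rp^n$. Expanding the brackets verifies the $q$-Jacobi identity
\[
 [G,[F,u]_\lambda]_{p\lambda}=p\,[F,[G,u]_\lambda]_{\lambda/p}+[GF-pFG,u]_{\lambda^2}\qquad(u\in A).
\]
Take $u=Z_n$. Each monomial in $Z_n$ has $n$ factors $F$ and one factor $Z$, so $[J,Z_n]_{\lambda^2}=0$. Therefore
\[
 [G,Z_{n+1}]_{p\lambda}=\big(p\gamma_n+\kappa(1-p)(1-r^2p^{2n})\big)Z_n=\gamma_{n+1}Z_n,
\]
which proves the claim. Adding $[F,Z_n]_{rp^n}=Z_{n+1}$ to \eqref{eq:lower} gives
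\[
 BZ_n-rp^nZ_nB=Z_{n+1}+\gamma_nZ_{n-1}.
\]
This is \eqref{eq:rec} in the module $A$ on which $x$ and $y$ act as left and right multiplication by $B$. Now apply \eqref{eq:unique}.
\end{proof}

\subsection{The relations for $\tau(i)=i$}
Fix $i,j$ with $\tau(i)=i\neq j$, put $N=1-a_{ij}$, and choose $p,r,\kappa$ as in \eqref{eq:param}. Then $r=q_i^{1-N}$, so $f_N$ is the polynomial \eqref{eq:gauss}. This means that
\begin{equation}\label{eq:fN}
 f_{N,\ell}=(-1)^\ell\qbin{N}{\ell}{q_i},\qquad z\curvearrowright f_N(u,u)=S_{ij}(u,z).
\end{equation}
In particular $f_{N,N-\ell}=(-1)^Nf_{N,\ell}$. Together with Theorem \ref{thm:poly} this yields
\begin{equation}\label{eq:swap}
 f_N(Y,X)=(-1)^Nf_N(X,Y),\qquad P_N(y,x)=(-1)^NP_N(x,y).
\end{equation}
Note also that $\tau(j)\neq i$ and $a_{i\tau(j)}=a_{ij}$, so that $S_{i\tau(j)}=S_{ij}$.

\begin{thm}\label{thm:serre}
Without the use of the quantum Serre relations, one has
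\[
 B_j\curvearrowright P_N(B_i,B_i)=S_{ij}(F_i,F_j)-c_j(-c_i)^NS_{i\tau(j)}(E_i,E_{\tau(j)})\,K_i^{-N}K_j^{-1}.
\]
\end{thm}

\begin{proof}
Put $J=K_i^{-2}$. Since $K_i^{-1}F_i=pF_iK_i^{-1}$, we have
\[
 G_iF_i-pF_iG_i=-c_ip\,(E_iF_i-F_iE_i)K_i^{-1}=\kappa(1-p)(1-J).
\]
Since $E_i$ commutes with $F_j$ and $E_{\tau(j)}$ commutes with $F_i$, we also have
\begin{align*}
 JF_i&=p^2F_iJ, & G_iF_j&=rF_jG_i, & JF_j&=r^2F_jJ,\\
 G_iJ&=p^2JG_i, & G_jF_i&=rF_iG_j, & G_jJ&=r^2JG_j.
\end{align*}
By the first row, Lemma \ref{lem:key} applies to $(F,G,Z)=(F_i,G_i,F_j)$. With \eqref{eq:fN} it gives
\[
 F_j\curvearrowright P_N(B_i,B_i)=S_{ij}(F_i,F_j).
\]
By the second row, it applies to $(F,G,Z)=(G_i,F_i,G_j)$ in the opposite algebra. Reversing the multiplication exchanges the two arguments of $P_N$ and of $f_N$, which by \eqref{eq:swap} multiplies both sides by $(-1)^N$. Hence
\[
 G_j\curvearrowright P_N(B_i,B_i)=S_{ij}(G_i,G_j).
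\]
Finally, move the Cartan generators in $G_i^{N-\ell}G_jG_i^\ell$ to the right. Each pair of factors $G_i,G_i$ contributes $p^{-1}$, and each pair $G_i,G_j$ contributes $r^{-1}$ in either order. As $p^{-N(N-1)/2}r^{-N}=1$, we obtain
\[
 G_i^{N-\ell}G_jG_i^\ell=-c_j(-c_i)^NE_i^{N-\ell}E_{\tau(j)}E_i^\ell\,K_i^{-N}K_j^{-1}.
\]
Adding the identities for $F_j$ and $G_j$ completes the proof.
\end{proof}

\begin{cor}\label{cor:main}
The left hand sides of \eqref{eq:main1} and \eqref{eq:main2} are both equal to the noncommutative polynomial $B_j\curvearrowright P_N(B_i,B_i)$, and it vanishes in $B_\bc$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{thm:poly} for $n=N$, combined with \eqref{eq:fN}. The second follows from Theorem \ref{thm:serre} and the quantum Serre relations of $U$.
\end{proof}

\begin{eg}
Here $\gamma_n=-c_iq_i^{2n+a_{ij}}[n]_{q_i}[N-n]_{q_i}$, where $[n]_{q_i}=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. For $a_{ij}=-1$ and $a_{ij}=-2$ the recursion \eqref{eq:rec} gives, respectively,
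\[
 P_2=f_2(x,y)+q_ic_i,\qquad P_3=f_3(x,y)+q_ic_i[2]_{q_i}^2(x-y).
\]
We recover the familiar values $-q_ic_iB_j$ and $-q_ic_i[2]_{q_i}^2(B_iB_j-B_jB_i)$ of $S_{ij}(B_i,B_j)$.
\end{eg}

\begin{rema}
For $(F,G,Z)=(F_i,G_i,F_j)$, equation \eqref{eq:lower} is a rewriting of the commutation formula in \cite[Lemma 7.1.2]{Lus94}. We proved it in abstract form so that it covers roots of unity and both summands of $B_j$ at once.
\end{rema}

\begin{rema}
The Theorem asserts that certain relations hold. That they form part of a presentation of $B_\bc$ is a separate result, see \cite[Theorem 7.1]{Kol14} and \cite{KY20}, which we neither use nor reprove.
\end{rema}

\end{document}
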